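\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}
\theoremstyle{definition} \newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark} \newtheorem*{notation}{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\spt}{spt}
\title{Prescribed Singular Minimizers and the Lavrentiev Phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which functions $u\colon[a,b]\to\R^n$ minimize a variational problem whose Lagrangian is smooth, has $L_{pp}>0$, and has a given superlinear growth. Apart from finiteness of the energy, partial regularity is the only restriction. For every singular function of this kind the Lavrentiev gap can be given any non-negative value. When this value is zero, every absolutely continuous function on every interval can be approximated in energy by smooth functions. The Lagrangian can be taken real-analytic if $u$ is real-analytic off its singular set. In particular, every non-empty compact null set is the singular set of the unique minimizer of a real-analytic problem with prescribed growth and prescribed gap.
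\end{abstract}
\maketitle

\section{Introduction}

Let $n\geq1$ and $a<b$. We study minimizers of
\begin{equation}\label{problem}
\mathscr{L}(u)=\int_a^b L(x,u(x),u'(x))\,dx
\end{equation}
among the \emph{admissible} functions, that is, the absolutely continuous $u\colon[a,b]\to\R^n$ with given values at $a$ and $b$. The Lagrangian $L=L(x,y,p)$ is of class $C^\infty$ and superlinear in $p$, and $L_{pp}$ is positive definite. Tonelli~\cite{Tonelli} showed in the scalar case that minimizers exist and are smooth off a closed null set, the \emph{singular set}, on which the derivative is infinite. Clarke and Vinter~\cite{CV} extended this partial regularity theorem to all $n$. The \emph{Lavrentiev gap} is the amount by which the infimum of $\mathscr L$ over smooth admissible functions exceeds the minimum. The \emph{Lavrentiev phenomenon}~\cite{Lavrentiev,Mania} occurs when the gap is positive.

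Ball and Mizel~\cite{BM} found the first singular minimizers under these hypotheses, some of them for polynomial Lagrangians. Davie~\cite{Davie} realized an arbitrary closed null set as the singular set for a $C^\infty$ Lagrangian, by an argument which produces a positive gap. Cs\"ornyei, Kirchheim, O'Neil, Preiss and Winter~\cite{CKOPW}, in their work on universal singular sets, introduced a calibration method which allows the superlinear growth to be prescribed. Using it, Gratwick~\cite{Gratwick} proved the result closest to ours. For $n=1$, any closed null set $E$, and any superlinearity, he constructed a $C^\infty$ Lagrangian and boundary conditions such that the minimizer is unique, its singular set is $E$, and the gap is zero. The regularity of $L$ matters in such questions. For merely continuous Lagrangians partial regularity fails~\cite{GP,Gratwick2}, whereas for scalar polynomial Lagrangians the singular set is at most countable~\cite{CVpoly}.

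In~\cite{Davie} and~\cite{Gratwick} only the singular set is prescribed, and the minimizer is a product of the construction. Several questions therefore remain. Which \emph{functions} are minimizers? Can the shape of a minimizer force a gap, or rule one out? Can the gap be absent for all boundary conditions at once? Do real-analytic Lagrangians behave like smooth ones or like polynomials? We answer all four.

Call an absolutely continuous $u\colon[a,b]\to\R^n$ a \emph{Tonelli function} if there is a closed set $E\subseteq[a,b]$ such that $u$ is $C^\infty$ on $[a,b]\setminus E$ and, for every $z\in E$,
\begin{equation}\label{steep}
\frac{|u(t)-u(s)|}{|t-s|}\to\infty\quad\text{as } s,t\to z,\ s\neq t.
\end{equation}
The set $E$ is null and is determined by $u$; it is the singular set of $u$. For $n=1$ the definition says that $u'$ is continuous into the extended real line and smooth where it is finite, which is the conclusion of Tonelli's theorem.

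Our main result is the following.

\begin{theorem}\label{main}
Let $\omega\in C^\infty(\R^n)$ be convex and non-negative, with $\omega(p)/|p|\to\infty$ as $|p|\to\infty$. For an absolutely continuous $u\colon[a,b]\to\R^n$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $u$ minimizes~\eqref{problem}, for its own boundary values, for some $C^\infty$ Lagrangian with $L(x,y,p)\geq\omega(p)$ and $L_{pp}>0$;
\item $u$ is a Tonelli function and $\omega(u')\in L^1(a,b)$.
\end{enumerate}
Suppose that these hold, let $E$ be the singular set of $u$, and let $g\in[0,\infty)$, with $g=0$ if $E=\emptyset$. Then, with $J=\R$, there exists $L\in C^\infty(J\times\R^n\times\R^n)$ such that
\begin{enumerate}[label=(\thelemma.\arabic*), leftmargin=*]
\item\label{m1} $L(x,y,p)\geq\omega(p)$, and $L_{pp}-\omega_{pp}$ is positive definite, everywhere;
\item\label{m2} $u$ is the only minimizer of~\eqref{problem} for its boundary values;
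\item\label{m3} the Lavrentiev gap for these boundary values equals $g$; and
\item\label{m4} if $g=0$, then for every $[\alpha,\beta]\subseteq J$ and every absolutely continuous $v\colon[\alpha,\beta]\to\R^n$ there are $v_k\in C^\infty([\alpha,\beta];\R^n)$, with the boundary values of $v$, such that $v_k\to v$ in $W^{1,1}$ and
\[
\int_\alpha^\beta L(x,v_k,v_k')\,dx\to\int_\alpha^\beta L(x,v,v')\,dx\in[0,\infty].
\]
\end{enumerate}
If $u$ is real-analytic on $[a,b]\setminus E$, then there is a real-analytic $L$ with these properties, for some open interval $J\supseteq[a,b]$.
\end{theorem}

The hypothesis of the last statement is necessary, since $u$ solves the Euler--Lagrange equation off $E$. If only the singular set is prescribed, the Lagrangian can be made analytic on the whole space.

\begin{corollary}\label{cor}
Let $E\subseteq[a,b]$ be non-empty, closed and null, let $\omega$ be as in Theorem~\ref{main}, and let $g\in[0,\infty)$. There exist a Tonelli function $u$ with singular set exactly $E$ and a real-analytic $L\colon\R\times\R^n\times\R^n\to\R$ satisfying~\ref{m1}--\ref{m4} with $J=\R$.
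\end{corollary}

For $n=1$, the case $g=0$ contains the main theorem of~\cite{Gratwick}, and the case $g>0$ contains the result of Davie quoted above.

As in~\cite{CKOPW,Gratwick}, we prove minimality by calibration. Our potential is built differently, from a local left inverse of $u$, and it calibrates a single curve instead of a field of curves. This makes the construction independent of $n$ and of the shape of $u$. It also makes the Lagrangian autonomous near the singular set, up to an error of linear growth, which is the reason for~\ref{m4}.

From now on $n$, $[a,b]$ and $\omega$ are fixed, and $J$ denotes an open interval containing $[a,b]$.

\begin{notation}
We write $|\cdot|$ for the Euclidean norm, $\jb p=(1+|p|^2)^{1/2}$, and $t^+=\max\{t,0\}$. The Hessian of $\jb p$ is at least $\jb p^{-3}$ times the identity. Lebesgue measure is $\lambda$, and $A\Subset B$ means that $\overline A$ is a compact subset of $B$. A \emph{cut-off} is a $C^\infty$ function with values in $[0,1]$.

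The absolutely continuous maps $[\alpha,\beta]\to\R^n$ form the class $\AC(\alpha,\beta)$, and for such a map $\mathscr L$ denotes the integral over $[\alpha,\beta]$. We put $U(x)=(x,u(x))$. Subscripts $x,y,p$ denote partial derivatives, and for a $C^1$ function $\Phi(x,y)$ we write
\[
\D\Phi(x,y,p)=\Phi_x(x,y)+\Phi_y(x,y)\cdot p .
\]
The integral of $\D\Phi$ along an absolutely continuous function depends only on its boundary values.
\end{notation}

\section{Calibration and approximation}

This section contains the two criteria which our Lagrangian will be built to satisfy, one for minimality and one for the absence of a gap. We begin with a form of the corner-smoothing used in~\cite{CKOPW}.

\begin{lemma}\label{smoothmax}
For each $\delta>0$ there is a convex $M_\delta\in C^\infty(\R^2)$, non-decreasing in each variable, such that
\[
\max\{s,t\}\leq M_\delta(s,t)\leq\max\{s,t\}+\delta,
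\]
and $M_\delta(s,t)=\max\{s,t\}$ when $|s-t|\geq\delta$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the convolution of $t^+$ with an even non-negative mollifier supported in $[-1,1]$. Then $\gamma$ is convex, $0\leq\gamma'\leq1$, $t^+\leq\gamma(t)\leq t^++1$, and $\gamma(t)=t^+$ for $|t|\geq1$. Put $M_\delta(s,t)=t+\delta\gamma((s-t)/\delta)$.
\end{proof}

In particular, $M_\delta$ applied to two convex functions gives a convex function.

\begin{lemma}\label{calibration}
Let $[\alpha,\beta]\subseteq J$ and $u\in\AC(\alpha,\beta)$. Suppose that non-negative Borel functions $L_k$ on $J\times\R^{2n}$ increase to $L$, and that $\Phi^k\in C^1(J\times\R^n)$ converge pointwise to a real-valued $\Phi$. Suppose also that there are continuous functions $r_k$ such that
\begin{enumerate}[label=(\thelemma.\arabic*), leftmargin=*]
\item $|r_k(x,y,p)|\leq2^{-k}\jb p$; and
\item $L_k\geq\D\Phi^k+r_k$, with equality at $(x,u(x),u'(x))$ for almost every $x$.
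\end{enumerate}
Then every $v\in\AC(\alpha,\beta)$ with the boundary values of $u$ satisfies
\[
\mathscr L(v)\geq\Phi(U(\beta))-\Phi(U(\alpha))=\mathscr L(u).
\]
\end{lemma}

\begin{proof}
We have
\[
\int_\alpha^\beta L_k(x,v,v')\,dx\geq\Phi^k(U(\beta))-\Phi^k(U(\alpha))+\int_\alpha^\beta r_k(x,v,v')\,dx,
\]
with equality for $v=u$. The last integral tends to $0$, and monotone convergence applies on the left.
\end{proof}

The criterion for approximation is a one-sided condition on the dependence on $x$:
\begin{itemize}
\item[(M)] Every $z\in J$ lies in an open interval $O_z\Subset J$ with the following property. For each $R>0$ there is $C$ such that
\[
L(x',y,p)\leq L(x,y,p)+C\jb p
\]
whenever $|y|\leq R$, $p\in\R^n$, $x'\in O_z$, and $x$ lies in the closed interval with endpoints $z$ and $x'$.
\end{itemize}
Condition (M) is unaffected by adding a function which is $O(\jb p)$ locally uniformly in $(x,y)$. The next proof uses reparametrization, the method of Alberti and Serra Cassano~\cite{ASC} and of Cellina, Ferriero and Marchini~\cite{CFM}; see also~\cite{Mariconda}. The purpose of (M) is to control the direction in which $x$ is displaced.

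\begin{lemma}\label{approx}
If $L\colon J\times\R^{2n}\to[0,\infty)$ is continuous, convex in $p$, and satisfies (M), then it has the approximation property in~\ref{m4}.
\end{lemma}

\begin{proof}
It is enough to find Lipschitz $v_k$. Indeed, a Lipschitz function is a uniform limit of smooth functions with the same boundary values whose derivatives converge boundedly almost everywhere.

We may therefore work separately on the intervals of a partition. Take a tagged partition of $[\alpha,\beta]$ subordinate to $\{O_z\}$ (Cousin's lemma), and add the tags to the division points. This reduces us to the case where $[\alpha,\beta]$ is contained in $O_\alpha$ or in $O_\beta$. There is then a non-degenerate interval $[c,d]\subseteq(\alpha,\beta)\cap O_\alpha\cap O_\beta$. Fix a set $A\subseteq[c,d]$ of positive measure on which $v'$ is bounded, and put
\[
m_k=\max\{1,|v'|/k\}-\mu_k\mathbf 1_A,\qquad \xi_k(s)=\alpha+\int_\alpha^s m_k,
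\]
where $\mu_k\geq0$ is chosen so that $\xi_k(\beta)=\beta$. Then $\mu_k\to0$, and $m_k\to1$ almost everywhere and in $L^1$. For large $k$ we have $m_k\geq1/2$ and $|v'|\leq2km_k$. Thus $\xi_k$ is an absolutely continuous homeomorphism of $[\alpha,\beta]$ with Lipschitz inverse, and $v_k=v\circ\xi_k^{-1}$ is Lipschitz, with the boundary values of $v$.

The maps $f\mapsto(f/m_k)\circ\xi_k^{-1}$ are linear isometries of $L^1$. Since $\xi_k^{-1}$ tends to the identity in $W^{1,1}$, they converge to the identity on continuous $f$, and hence on all $f\in L^1$. Taking $f=v'$ shows that $v_k\to v$ in $W^{1,1}$.

By a change of variables,
\[
\mathscr L(v_k)=\int_\alpha^\beta m_k\,L(\xi_k,v,v'/m_k)\,ds .
\]
The integrand converges almost everywhere to $L(s,v,v')$. If $\mathscr L(v)=\infty$, Fatou's lemma finishes the proof. Otherwise we need an integrable majorant. On $A$ the integrands are uniformly bounded. Off $A$ we have $0\leq m_k-1\leq|v'|$, so convexity gives
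\[
m_kL(\xi_k,v,v'/m_k)\leq L(\xi_k,v,v')+(m_k-1)L(\xi_k,v,0)\leq L(\xi_k,v,v')+C|v'|.
\]
Now $\xi_k(s)\geq s$ on $[\alpha,c]$ and $\xi_k(s)\leq s$ on $[d,\beta]$. So if $\xi_k(s)>s$, then $\alpha\leq s<\xi_k(s)\leq d$, and (M) applies with $z=\alpha$. If $\xi_k(s)<s$, then $c\leq\xi_k(s)<s\leq\beta$, and (M) applies with $z=\beta$. In every case $L(\xi_k,v,v')\leq L(s,v,v')+C\jb{v'}$, with $C$ independent of $k$ and $s$. Dominated convergence gives the result.
\end{proof}

\section{The minimizer and its inverse}

We first check that minimizers are Tonelli functions. This is a small addition to the theorem of Clarke and Vinter, since in~\eqref{steep} the points $s$ and $t$ may lie on the same side of $z$.

\begin{lemma}\label{necessity}
In Theorem~\ref{main}, (i) implies (ii).
\end{lemma}

\begin{proof}
The minimum is finite, so $\omega(u')$ is integrable. By~\cite[Theorem~2.1]{CV}, $u$ is $C^\infty$ on a relative neighbourhood of every $z\in[a,b]$ at which
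\[
\liminf_{x\to z}\frac{|u(x)-u(z)|}{|x-z|}<\infty .
\]
The remaining points therefore form a closed null set $E$. Off $E$ the function $u$ solves the Euler--Lagrange equation. Since $L_{pp}>0$, this equation has the form $u''=f(x,u,u')$ with $f$ smooth.

Let $z\in E$. We claim that $|u'(x)|\to\infty$ as $x\to z$ outside $E$. If not, there are $x_k\notin E$ tending to $z$ with $u'(x_k)$ bounded. The solutions with initial data $(x_k,u(x_k),u'(x_k))$ exist on $[x_k-\delta,x_k+\delta]$ for some $\delta>0$ independent of $k$. Take $k$ with $|x_k-z|<\delta$, and let $z'$ be the first point of $E$ met on the way from $x_k$ to $z$. Between $x_k$ and $z'$ the function $u$ agrees with the solution. So $u$ has a finite one-sided derivative at $z'$, contrary to the definition of $E$.

If~\eqref{steep} failed, there would be $s_k<t_k$ tending to $z$ with bounded difference quotients. Comparison with the affine function on $[s_k,t_k]$ would give $\int_{s_k}^{t_k}\omega(u')\leq C(t_k-s_k)$. This contradicts the claim.
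\end{proof}

We shall use Whitney's approximation theorem~\cite[Lemma~6]{Whitney} in the following form. If $G\subseteq\R^N$ is open, $f\in C^\infty(G)$, and $\varepsilon\colon G\to(0,\infty)$ is continuous, then there is a real-analytic $\tilde f$ on $G$ with
\begin{equation}\label{whitney}
|\partial^\nu(\tilde f-f)(z)|<\varepsilon(z)\quad\text{for all } z\in G \text{ and } |\nu|\leq1/\varepsilon(z).
\end{equation}
It supplies the minimizer for Corollary~\ref{cor}.

\begin{lemma}\label{example}
Let $E\subseteq[a,b]$ be closed and null. There is $u\colon\R\to\R^n$, real-analytic on $\R\setminus E$, whose restriction to $[a,b]$ is a Tonelli function with singular set $E$ and with $\omega(u')\in L^1(a,b)$.
\end{lemma}

\begin{proof}
For $k\geq1$ choose cut-offs $f_k$, equal to $1$ near $E$, whose supports $P_k$ are compact, decrease to $E$, and satisfy
\[
\lambda(P_k)\max_{|p|\leq k+3}(|p|+\omega(p))\leq2^{-k}.
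\]
Let $\tilde f$ be real-analytic on $\R\setminus E$ and within $1$ of $2+\sum_kf_k$. Then $1\leq\tilde f\leq k+3$ off $P_{k+1}$ for each $k\geq0$, and $\tilde f(x)\to\infty$ as $\mathrm{dist}(x,E)\to0$. So $u(x)=(\int_a^x\tilde f,0,\dots,0)$ has the required properties.
\end{proof}

For the rest of the construction, $u$ is an arbitrary Tonelli function with singular set $E$ and with $\omega(u')$ integrable. We extend $u$ past each endpoint of $[a,b]$ which is \emph{not} in $E$, as far as the corresponding end of $J$. In the smooth case we take $J=\R$ and any $C^\infty$ extension. In the analytic case we use analytic continuation, and $J$ is any open interval containing $[a,b]$ for which this is possible.

Let $X$ be the resulting domain of $u$. Then $X$ is closed in $J$, and $X\setminus E$ is open. By~\eqref{steep}, $|u'(x)|\to\infty$ as $x$ approaches $E$. Hence
\[
\Gamma=\{(x,u(x),u'(x)):x\in X\setminus E\}
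\]
is a \emph{closed} one-dimensional submanifold of $J\times\R^{2n}$, without boundary.

Condition~\eqref{steep} says that the local inverse of $u$ has derivative zero on the image of $E$. We extend this inverse off the curve.

\begin{lemma}\label{inverse}
There are finitely many open intervals $I_i\Subset J\cap(a-1,b+1)$, with disjoint closures, which cover $E$ and are such that each $E_i=E\cap I_i$ is non-empty and compact, and $u$ is injective on each $\overline{I_i}\cap X$. Moreover, there are open sets $N_i\supseteq u(E_i)$ in $\R^n$ and real-valued $T_i\in C^1(N_i)$ such that
\begin{enumerate}[label=(\thelemma.\arabic*), leftmargin=*]
\item\label{T1} $T_i(u(x))=x$ whenever $x\in I_i\cap X$ and $u(x)\in N_i$;
\item\label{T2} $\nabla T_i=0$ on $u(E_i)$; and
\item\label{T3} $T_i$ is $C^\infty$ on $N_i\setminus u(E_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $E$ is compact and nowhere dense, it can be covered by finitely many arbitrarily short open intervals with disjoint closures, each meeting $E$. By~\eqref{steep} and compactness, we may assume that $|u(t)-u(s)|\geq|t-s|$ on each $\overline{I_i}\cap X$.

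Fix $i$ and put $I=\overline{I_i}\cap X$. Define $\xi=u'/|u'|^2$ on $I\setminus E$ and $\xi=0$ on $E_i$. Then $\xi$ is continuous, and
\[
\frac{|t-s-\xi(s)\cdot(u(t)-u(s))|}{|u(t)-u(s)|}\to0
\]
as distinct $s,t\in I$ tend to any point $z\in I$. For $z\in E$ this follows from~\eqref{steep}, and for $z\notin E$ from the smoothness of $u$. By compactness, the convergence is uniform as $|t-s|\to0$. This is the hypothesis of Whitney's $C^1$ extension theorem~\cite{Whitney} on the compact set $u(I)$. We obtain $T^0\in C^1(\R^n)$ with $T^0(u(s))=s$ and $\nabla T^0(u(s))=\xi(s)$ for $s\in I$.

In the open set $O=\R^n\setminus u(E_i\cup\partial I)$, the set $u(I)\cap O$ is a closed smooth curve along which $T^0$ is smooth. Take a locally finite smooth partition of unity $\{\beta_k\}_{k\geq1}$ on $O$. We require each $\beta_k$ to have compact support in a coordinate cube which either misses the curve or meets it exactly in the first coordinate axis.

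In such a cube, $T^0$ is locally a $C^1$ limit of smooth functions which agree with $T^0$ on the curve. In the first case use its mollifications $S_\epsilon$. In the second use $S_\epsilon(z)+(T^0-S_\epsilon)(z_1,0,\dots,0)$. Choose such an approximation $T^k$ near $\spt\beta_k$ with $\|\beta_k(T^k-T^0)\|_{C^1}\leq2^{-k}$, and put
\[
T_i=T^0+\sum_{k\geq1}\beta_k(T^k-T^0).
\]
The series converges in $C^1$, and each term vanishes on $u(I)$ and near $u(E_i)$. This gives~\ref{T1} and~\ref{T2}. On $O$ we have $T_i=\sum_k\beta_kT^k$, which is smooth. So we may take $N_i=\R^n\setminus u(\partial I\setminus E)$.
\end{proof}

\section{Construction of the potential}

Write $T$ for the inverse given by Lemma~\ref{inverse}. The quantity $T(y)-x$ measures how far a competitor at $(x,y)$ is ahead of $u$. It is constant along $u$. Near the singular points $\nabla T$ is small, so it decreases along every function of moderate slope. Adding a large multiple of it to a potential therefore changes nothing along $u$, while making the derivative of the potential negative in all directions of moderate slope. In those directions the potential imposes no constraint on a non-negative Lagrangian. We use this on a sequence of scales, truncating each term so that it can be localized with a small error.

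We work with
\[
\varpi(p)=\omega(p)+2\jb p,
\]
the extra term leaving room for a later perturbation.

\begin{lemma}\label{construction}
There is a non-negative $F\in C^\infty(J\times\R^{2n})$, convex in $p$, such that
\begin{enumerate}[label=(\thelemma.\arabic*), leftmargin=*]
\item\label{c1} $u$ is a minimizer, with finite energy, for the Lagrangian $\varpi+F$ on every compact subinterval of $X$; and
\item\label{c2} $\varpi+F$ satisfies (M).
\end{enumerate}
\end{lemma}

\begin{proof}
In the notation of Lemma~\ref{inverse}, let $K_i=[\min E_i,\max E_i]$ and
\[
\Omega=\bigcup_iI_i\times N_i,\qquad S=\bigcup_iK_i\times u(E_i),\qquad Z=\bigcup_i\overline{I_i}\times u(E_i).
\]
Define $T\in C^1(\Omega)\cap C^\infty(\Omega\setminus Z)$ by $T(x,y)=T_i(y)$ for $x\in I_i$. By injectivity, $U(x)\in Z$ only if $x\in E$. (If $E=\emptyset$, these sets are empty and the cut-offs $\zeta_j$ and $\sigma_j$ below are taken to be zero.)

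\emph{Cut-offs and constants.}
For $j\geq1$ choose cut-offs $\rho_{ij}\in C_c^\infty(I_i)$ and $\eta_{ij}\in C_c^\infty(N_i)$. They are to equal $1$ near $K_i$ and $u(E_i)$ respectively, and their supports are to decrease to these sets as $j\to\infty$. We take $\rho_{ij}$ monotone on each side of $K_i$. Put
\[
\zeta_j(x,y)=\sum_i\rho_{ij}(x)\eta_{ij}(y).
\]
The supports of the $\zeta_j$ decrease to $S$. By~\ref{T2} we can arrange that
\begin{equation}\label{zeta}
\zeta_j=1\text{ on }\spt\zeta_{j+1},\qquad |T_y|\leq\frac1{4j}\text{ on }\spt\zeta_j .
\end{equation}

The function $\D\zeta_j$ is bounded on $\Gamma$, because there it vanishes for $x$ near $E$ and for $x$ outside a compact subset of $J$. Let $\delta_0=1$. For $j\geq1$ we choose in turn $\epsilon_j\in(0,2^{-j}]$ and $\delta_j=\epsilon_j/(6(b-a+1))$. The function
\[
B_j=2\epsilon_j\sqrt{1+(\D\zeta_j)^2}
\]
is smooth and convex in $p$, and we take $\epsilon_j$ so small that
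\begin{gather}
B_j\leq\delta_{j-1}\jb p\text{ everywhere},\qquad B_j\leq\delta_{j-1}\text{ on }\Gamma,\label{Bsmall}\\
\|\zeta_{j-1}B_j\|_{C^j(\{|p|\leq j\})}\leq2^{-j}\quad\text{if } j\geq2.\label{Bsmooth}
\end{gather}

Let $\phi=u'$ on $X\setminus E$ and $\phi=0$ on $J\setminus X$. Then $\phi$ is smooth on $J\setminus E$, and $\varpi(\phi)$ is locally integrable on $J$. Since $E$ is null, there are cut-offs $\sigma_j\in C_c^\infty(J)$, equal to $1$ near $E$ and with supports decreasing to $E$, such that
\begin{equation}\label{sigma}
\sigma_j=1\text{ on }\spt\sigma_{j+1},\qquad \zeta_j\circ U=1\text{ on }X\cap\spt\sigma_j,\qquad\int\sigma_j\varpi(\phi)\leq\frac{\epsilon_j}2 .
\end{equation}
The functions $\psi_j=\sigma_j-\sigma_{j+1}$ are non-negative and have compact support in $J\setminus E$. Their sum is $\sigma_1$ off $E$.

For $s\in J\setminus E$ let
\[
\ell(s,p)=\varpi(\phi(s))+\nabla\varpi(\phi(s))\cdot(p-\phi(s)).
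\]
Thus $\ell(s,p)\leq\varpi(p)$, with equality for $p=\phi(s)$. Define smooth functions, for all $s\in\R$, by
\[
\ell_j(s,p)=\psi_j(s)\ell(s,p),\qquad w_j(s)=\psi_j(s)\varpi(\phi(s))+3\delta_j,\qquad W_j(s)=\int_a^sw_j .
\]
Here and below, a product is understood to be zero off the support of its cut-off factor. By~\eqref{sigma} and the choice of $\delta_j$,
\begin{equation}\label{Wsmall}
|W_j|\leq\epsilon_j\quad\text{on }(a-1,b+1).
\end{equation}
Finally, choose a constant $\Lambda_j$ such that
\begin{equation}\label{Lambda}
\Lambda_j\geq\sup w_j,\qquad\Lambda_j\geq2+2\sup\{|\ell_j(s,p)|:s\in\R,\ |p|\leq j\}.
\end{equation}

\emph{The potential.}
Let $\tau_j\in C^\infty(\R)$ satisfy $|\tau_j|\leq2\epsilon_j$, $0\leq\tau_j'\leq1$, and $\tau_j(t)=t$ for $|t|\leq\epsilon_j$. Put
\[
\theta_j=W_j(T)+\Lambda_j(T-x),\qquad\Phi_j=\zeta_j\tau_j(\theta_j),\qquad e_j=\tau_j(\theta_j)\D\zeta_j .
\]
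Then $\Phi_j\in C^1(J\times\R^n)$, and
\begin{equation}\label{DPhi}
|\Phi_j|\leq2\epsilon_j,\qquad|e_j|\leq B_j,\qquad\D\Phi_j=\zeta_j\tau_j'(\theta_j)\D\theta_j+e_j .
\end{equation}

\emph{The terms $F_j$ for $j\geq1$.}
On $\Omega\times\R^n$ let
\[
G_j=\D\theta_j-\ell_j(T,p)=(w_j(T)+\Lambda_j)\,T_y\cdot p-\Lambda_j-\ell_j(T,p),
\]
and define
\[
F_j=\zeta_j\,M_{\delta_j}(G_j+e_{j+1},B_{j+1}).
\]
Since $G_j$ and $e_{j+1}$ are affine in $p$, the function $F_j$ is convex in $p$. It is non-negative, and it equals $\zeta_jB_{j+1}$ wherever $G_j\leq-1$.

At points of $Z\cap\Omega$ we have $T_y=0$ and $T\in E$, so $G_j=-\Lambda_j\leq-2$ for all $p$. Hence $F_j=\zeta_jB_{j+1}$ near $Z\times\R^n$. Elsewhere all the ingredients of $F_j$ are smooth, so $F_j$ is smooth everywhere. If $(x,y)\in\spt\zeta_j$ and $|p|\leq j$, then~\eqref{zeta} and~\eqref{Lambda} give
\[
G_j\leq\tfrac12\Lambda_j-\Lambda_j+(\tfrac12\Lambda_j-1)=-1 .
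\]
So $F_j=\zeta_jB_{j+1}$ whenever $|p|\leq j$. By~\eqref{Bsmooth}, $\sum_{j\geq1}F_j$ is of class $C^\infty$.

Put $\chi_j=\zeta_j\psi_j(T)$. We claim that
\begin{equation}\label{keyj}
\D\Phi_j-e_j+e_{j+1}\leq F_j+\chi_j\varpi,\quad\text{with equality on }\Gamma .
\end{equation}
We have $e_{j+1}=\zeta_je_{j+1}$ by~\eqref{zeta}, so both sides vanish where $\zeta_j=0$. Elsewhere, with $t=\tau_j'(\theta_j)\in[0,1]$, the left side is
\[
\zeta_j\bigl(tG_j+e_{j+1}+t\ell_j(T,p)\bigr).
\]
The inequality follows from
\[
tG_j+e_{j+1}\leq\max\{G_j+e_{j+1},B_{j+1}\},\qquad t\ell_j(T,p)\leq\psi_j(T)\varpi(p).
\]
Now take a point of $\Gamma$ at which $\zeta_j\neq0$. By~\ref{T1}, $T=x$ and $T_y\cdot p=1$ there. So $\theta_j=W_j(x)$, and $t=1$ by~\eqref{Wsmall}. Also $\ell_j(T,p)=\psi_j(x)\varpi(p)$, whence $G_j=3\delta_j$. By~\eqref{Bsmall}, $|e_{j+1}|\leq B_{j+1}\leq\delta_j$. Therefore $G_j+e_{j+1}\geq B_{j+1}+\delta_j$, and $F_j=\zeta_j(G_j+e_{j+1})$. This proves the equality in~\eqref{keyj}.

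\emph{The term $F_0$.}
One more term accounts for the part of the graph away from $E$. The function $\chi=\sum_{j\geq1}\chi_j$ takes values in $[0,1]$. It is smooth off $Z$, where the sum is locally finite. By~\ref{T1} and~\eqref{sigma}, $\chi\circ U=\sigma_1$ on $X\setminus E$.

The closure of $\{U(x):x\in X,\ \sigma_2(x)<1\}$ in $J\times\R^n$ is disjoint from the closed set $Z\cup(E\times\R^n)$. Choose a cut-off $\kappa$ on $J\times\R^n$ which equals $1$ on the first set and vanishes near the second. Then
\[
G_0=\kappa\bigl(e_1-(1-\chi)\ell(x,p)\bigr)+(1-\kappa)(1-\zeta_2)B_1
\]
is smooth and convex in $p$. Since $\zeta_1$ takes its maximum value throughout $\spt\zeta_2$, we have $\zeta_2e_1=0$, and so $e_1\leq(1-\zeta_2)B_1$. Consequently
\[
G_0\geq e_1-(1-\chi)\varpi .
\]
Equality holds on $\Gamma$. Indeed, if $\sigma_2(x)<1$, then $\kappa=1$ and $\ell=\varpi$. If $\sigma_2(x)=1$, then $\zeta_2=\chi=1$ and $e_1=0$, so both sides vanish.

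In particular, $G_0(x,u(x),u'(x))$ vanishes for $x$ near $E$. So there is $c\in C^\infty(J)$ with $c(x)+G_0=1$ on $\Gamma$. The function $F_0=M_1(c+G_0,0)$ is smooth, non-negative and convex in $p$, and
\begin{equation}\label{key0}
c+e_1\leq F_0+(1-\chi)\varpi,\quad\text{with equality on }\Gamma .
\end{equation}

\emph{Minimality.}
Let $F=\sum_{j\geq0}F_j$. The non-negative functions
\[
L_k=F_0+(1-\chi)\varpi+\sum_{j=1}^k(F_j+\chi_j\varpi)
\]
increase to $\varpi+F$. The $C^1$ functions $\Phi^k=\int_a^xc+\sum_{j=1}^k\Phi_j$ converge uniformly, by~\eqref{DPhi}. Adding~\eqref{key0} to~\eqref{keyj} for $1\leq j\leq k$, we obtain
\[
L_k\geq\D\Phi^k+e_{k+1},\quad\text{with equality on }\Gamma .
\]
Since $|e_{k+1}|\leq\delta_k\jb p\leq2^{-k}\jb p$ and $E$ is null, Lemma~\ref{calibration} gives~\ref{c1}.

\emph{Condition (M).}
The term $F_0$ is $O(\jb p)$ locally uniformly in $(x,y)$. For $j\geq1$, Lemma~\ref{smoothmax} and~\eqref{Bsmall} give
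\[
|F_j-\zeta_jG_j^+|\leq B_{j+1}+\delta_j\leq2\delta_j\jb p .
\]
As $\sum_j\delta_j<\infty$, it suffices to verify (M) for $\sum_{j\geq1}\zeta_jG_j^+$. The function $G_j$ does not depend on $x$ as long as $x$ stays in one interval $I_i$. Hence
\[
\sum_{j\geq1}\zeta_jG_j^+=\sum_{i,j}\rho_{ij}(x)H_{ij}(y,p),\qquad\text{where } 0\leq H_{ij}\leq C_j\jb p .
\]
If $z\notin\bigcup_iK_i$, choose $O_z$ to meet only finitely many of the sets $\spt\rho_{ij}$. The sum is then $O(\jb p)$ for $x\in O_z$, which is enough. If $z\in K_i$, take $O_z=I_i$. For $x'\in I_i$ and $x$ between $z$ and $x'$, monotonicity gives $\rho_{ij}(x')\leq\rho_{ij}(x)$ for every $j$. So the inequality in (M) holds for the sum with $C=0$. This proves~\ref{c2}.
\end{proof}

\section{Construction of a gap}

To create a gap we penalize large slopes away from the graph of $u$. This mechanism goes back to Mani\`a~\cite{Mania}, and Davie~\cite{Davie} likewise forces every function of small energy to be singular on $E$. The version below uses only~\eqref{steep}.

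Fix a non-negative $V\in C^\infty(J\times\R^n)$ whose zero set is exactly the closed set $U(X)$. By adding a cut-off, we may assume that $V\geq1$ where $x\in[a,b]$ and $|y-u(x)|\geq1$. Then for each $h>0$ the function $V$ has a positive lower bound on $\{x\in[a,b],\ |y-u(x)|\geq h\}$.

\begin{lemma}\label{penalty}
There is a non-negative convex $\Theta\in C^\infty(\R^n)$ with the following property. If $v\in\AC(a,b)$ has the boundary values of $u$ and
\[
\int_a^bV(x,v(x))\,\Theta(v'(x))\,dx\leq1,
\]
then $|v(x)-v(z)|/|x-z|\to\infty$ as $x\to z$, for every $z\in E$.
\end{lemma}

\begin{proof}
By~\eqref{steep} and compactness, there are $r_1>r_2>\dots$ tending to $0$ such that
\begin{equation}\label{fast}
|u(t)-u(s)|\geq(k+1)|t-s|
\end{equation}
whenever $s,t\in[a,b]$ are at distance at most $r_k$ from the same point of $E$. Put $\nu_0=1$, and $\nu_k=\min\{r_{k+1},(r_k-r_{k+1})/4\}$ for $k\geq1$. Let $\mu$ be the modulus of continuity of $u$ on $[a,b]$. For $k\geq0$ choose $h_k\in(0,\nu_k]$ with
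\[
(3k+2)h_k+\mu(3h_k)\leq\nu_{k+1}.
\]
Then choose $C_k>0$ such that $C_kV\geq1/h_k$ where $x\in[a,b]$ and $|y-u(x)|\geq h_k$. Define
\[
\Theta(p)=\sum_{k\geq0}C_kM_1(\jb p-k,0).
\]
The sum is locally finite, so $\Theta$ is smooth, convex and non-negative.

Let $v$ be as in the statement, and put $d=|v-u|$. Then
\begin{equation}\label{slow}
\int_{\{d>h_k\}}(\jb{v'}-k)^+\,dx\leq h_k .
\end{equation}
Call the closure of a component of $\{d>h_k\}$ a \emph{$k$-excursion}. Since $d(a)=d(b)=0$, we have $d=h_k$ at both of its ends. For $s\leq t$ in one $k$-excursion,~\eqref{slow} gives
\begin{equation}\label{slow2}
|v(t)-v(s)|\leq k(t-s)+h_k .
\end{equation}

Fix $z\in E$, and let $Y_k=[a,b]\cap[z-r_k,z+r_k]$. We prove by induction on $k\geq0$ that $d\leq\nu_{k+1}$ on $Y_{k+1}$. Outside the $k$-excursions we have $d\leq h_k\leq\nu_{k+1}$. On a $k$-excursion of length at most $3h_k$, comparison with its left end gives
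\[
d\leq h_k+(3k+1)h_k+\mu(3h_k)\leq\nu_{k+1}.
\]
So it suffices to show that every $k$-excursion $P$ meeting $Y_{k+1}$ has length at most $3h_k$.

For $k=0$ this follows from~\eqref{slow}, since $\jb{v'}\geq1$. Let $k\geq1$, and write $P\cap Y_k=[s,t]$. By~\eqref{fast} and~\eqref{slow2},
\begin{equation}\label{length}
t-s\leq d(s)+d(t)+h_k .
\end{equation}
By the inductive hypothesis, the right side is at most $3\nu_k<r_k-r_{k+1}$. As $P$ meets $Y_{k+1}$, it follows that $P\subseteq Y_k$. Hence $s$ and $t$ are the ends of $P$, and~\eqref{length} gives $t-s\leq3h_k$. This completes the induction.

It follows that $d(z)=0$. Also, if $r_{k+1}\leq|x-z|\leq r_k$ for some $k\geq1$, then $d(x)\leq\nu_k\leq|x-z|$. Thus near $z$ the difference quotients of $u$ and $v$ based at $z$ differ by at most $1$, and~\eqref{steep} gives the result.
\end{proof}

\section{Real-analytic Lagrangians}

An arbitrary analytic approximation of a Lagrangian will move its minimizer. We therefore allow only two changes: adding a total derivative, and adding a non-negative function which vanishes on $\Gamma$. These suffice because $\Gamma$ is closed, so that the singularities of $u$ lie at infinity in $(x,y,p)$-space.

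We combine~\eqref{whitney} with Cartan's Theorem~B, as is customary for approximation relative to an analytic set (compare~\cite{BT}). Let $\mathcal O$ be the sheaf of real-analytic functions on $\R^N$. The consequence of Theorem~B which we need is the following~\cite{Cartan}: if $\mathcal J\subseteq\mathcal O$ is a locally finitely generated sheaf of ideals, then every global section of $\mathcal O/\mathcal J$ is the image of a real-analytic function on $\R^N$. This applies equally to $J\times\R^{2n}$, which is analytically diffeomorphic to $\R^{2n+1}$.

\begin{lemma}\label{analytic}
Let $L\in C^\infty(J\times\R^{2n})$. Suppose that on $X\setminus E$ the function $u$ is real-analytic and solves the Euler--Lagrange equation of $L$. Then there are $\Psi\in C^\infty(J\times\R^n)$ and $R\in C^\infty(J\times\R^{2n})$ such that
\begin{enumerate}[label=(\thelemma.\arabic*), leftmargin=*]
\item\label{a1} $L+\D\Psi+R$ is real-analytic;
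\item\label{a2} $R\geq0$, and $R=0$ on $\Gamma$; and
\item\label{a3} $|\nabla\Psi|\leq1$, $R\leq1$, and $R_{pp}$ has operator norm at most $\jb p^{-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first make the values and first derivatives of $L$ along $\Gamma$ analytic. On $X\setminus E$ put $l=L(x,u,u')$ and $\pi=L_p(x,u,u')$, so that $L_y(x,u,u')=\pi'$. Use~\eqref{whitney} to choose $l_1$ and $\pi_1$ such that $\tilde l=l+l_1$ and $\tilde\pi=\pi+\pi_1$ are real-analytic on $X\setminus E$. Let $q\in C_c^\infty(\R^n;\R^n)$ be the identity near $0$, and set
\[
\Psi(x,y)=\int_a^xl_1+\pi_1(x)\cdot q(y-u(x)),
\]
where $l_1$ and the second term are taken to be zero for $x\notin X\setminus E$.

For $x\in X\setminus E$, a derivative of order $k$ of the second term is bounded, uniformly in $y$, by $\max_{i\leq k}|\pi_1^{(i)}(x)|$ times a continuous function of $x$ determined by $u$, $q$ and $k$. We may thus choose $\varepsilon$ in~\eqref{whitney} so that each derivative of $l_1$ and of the second term is $o(\mathrm{dist}(x,E))$ as $x$ approaches $E$, and so that $|\nabla\Psi|\leq1$. Then $\Psi$ is smooth on $J\times\R^n$.

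Near $\Gamma$ we have $\D\Psi=l_1+\pi_1'\cdot(y-u)+\pi_1\cdot(p-u')$. Hence $L+\D\Psi$ has the same values and the same $y$- and $p$-derivatives on $\Gamma$ as
\[
A_0=\tilde l(x)+\tilde\pi'(x)\cdot(y-u(x))+\tilde\pi(x)\cdot(p-u'(x)),
\]
which is real-analytic near $\Gamma$. Differentiating along $\Gamma$ shows that the $x$-derivatives agree as well.

Let $\mathcal I$ be the ideal sheaf of $\Gamma$. It is generated by the components of $(y-u(x),p-u'(x))$ near $\Gamma$, and by $1$ on the open complement of $\Gamma$. Apply Theorem~B to $\mathcal I^2$. We obtain real-analytic functions $A,f_1,\dots,f_{2n}$ on $J\times\R^{2n}$ which agree to first order along $\Gamma$ with $A_0$ and with these $2n$ components respectively. So $(x,f_1,\dots,f_{2n})$ is a system of local coordinates at each point of $\Gamma$, in which $\Gamma$ is given by $f_1=\dots=f_{2n}=0$.

The common zero set of $f_1,\dots,f_{2n}$ is therefore the disjoint union of $\Gamma$ and a closed set $\Gamma'$. Apply Theorem~B again, to the ideal generated by these functions and the section equal to $0$ near $\Gamma$ and to $1$ near $\Gamma'$. This gives a real-analytic $f_0$ with $f_0=0$ on $\Gamma$ and $f_0=1$ on $\Gamma'$. The common zero set of $f_0,\dots,f_{2n}$ is exactly $\Gamma$.

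The function $L+\D\Psi-A$ vanishes on $\Gamma$ together with its gradient. Hence
\[
L+\D\Psi-A=\sum_{i,j=0}^{2n}c_{ij}f_if_j
\]
for some smooth $c_{ij}$. Indeed, such a representation exists near each point of $\Gamma$ by Taylor's formula, and off $\Gamma$ on dividing by $\sum_if_i^2$. A partition of unity combines them.

Let $\mu$ be a positive smooth function on $J\times\R^{2n}$. By~\eqref{whitney}, choose a real-analytic matrix $(\tilde c_{ij})$ whose entries differ from those of $(c_{ij})+\mu\,\mathrm{Id}$ by less than $\mu/(2n+1)$. Then
\[
R=\sum_{i,j}(\tilde c_{ij}-c_{ij})f_if_j
\]
satisfies~\ref{a2}, and $L+\D\Psi+R=A+\sum\tilde c_{ij}f_if_j$ is real-analytic.

It remains to bound $R$. Take $\mu$ to be a combination, with small positive coefficients, of the members of a locally finite partition of unity with compact supports. Then $\mu$ and its first two derivatives can be made smaller than any given positive continuous function. By~\eqref{whitney}, the same is true of $\tilde c_{ij}-c_{ij}$, and hence of $R$. This gives~\ref{a3}.
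\end{proof}

\section{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{necessity}, (i) implies (ii). Assume (ii). It remains to construct $L$, since~\ref{m1} and~\ref{m2} imply (i).

Take $F$ from Lemma~\ref{construction}, and $V$ and $\Theta$ as in Lemma~\ref{penalty}. Put
\[
L^0=\omega+2\jb p+F+V,\qquad L^1=L^0+V\Theta,
\]
and denote the corresponding functionals by $\mathscr L^0$ and $\mathscr L^1$. Both Lagrangians satisfy~\ref{m1}, and $L^0$ satisfies (M). For both, $u$ is a minimizer with finite energy on every compact subinterval of $X$. Since $V$ vanishes only on the graph of $u$,
\begin{equation}\label{strict}
\mathscr L^i(v)>\mathscr L^i(u)\quad\text{for all admissible } v\neq u,\ i=0,1 .
\end{equation}
If $E\neq\emptyset$, then Lemma~\ref{penalty} also gives
\begin{equation}\label{one}
\mathscr L^1(v)\geq\mathscr L^1(u)+1\quad\text{for all smooth admissible } v .
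\end{equation}

In the analytic case, note that $u$ solves the Euler--Lagrange equations of $L^0$ and $L^1$ on $X\setminus E$, being a smooth minimizer there. We replace each $L^i$ by the real-analytic Lagrangian given by Lemma~\ref{analytic}. By~\ref{a2}, this can only increase $\mathscr L^i(v)-\mathscr L^i(u)$ for admissible $v$, so~\eqref{strict} and~\eqref{one} persist. By~\ref{a3}, the added term lies between $-\jb p$ and $2\jb p$, and its Hessian in $p$ has norm at most $\jb p^{-3}$. Hence the summand $2\jb p$ ensures that~\ref{m1} persists, and $L^0$ still satisfies (M). The rest of the proof is the same in both cases.

If $g=0$, take $L=L^0$. Lemma~\ref{approx} gives~\ref{m4}, and applying this to $v=u$ gives~\ref{m3}.

If $g>0$, then $E\neq\emptyset$. For each $t\geq0$ the Lagrangian $L^0+tL^1$ satisfies~\ref{m1} and~\ref{m2}. Its gap is
\[
\mathrm{gap}(t)=\inf_v\Bigl\{\mathscr L^0(v)-\mathscr L^0(u)+t\bigl(\mathscr L^1(v)-\mathscr L^1(u)\bigr)\Bigr\},
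\]
the infimum being over smooth admissible $v$. As an infimum of non-negative increasing affine functions of $t$, this is finite, concave, non-decreasing and upper semicontinuous. It is therefore continuous on $[0,\infty)$. We have shown that $\mathrm{gap}(0)=0$, and $\mathrm{gap}(t)\geq t$ by~\eqref{one}. So $\mathrm{gap}(t)=g$ for some $t$, and we take $L=L^0+tL^1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Take $u$ from Lemma~\ref{example}. It is real-analytic on all of $\R\setminus E$, so the analytic case of the construction applies with $J=\R$.
\end{proof}

\end{document}
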